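# A short proof of Lusztig's tropical parametrization of the canonical basis of $\dot U$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig parametrized the canonical basis of the modified quantum group $\dot U$ by means of the flag manifold over the semifield $\mathbf Z$, compatibly with the involutions $\omega$ and $\sharp$. We give a short proof that starts from the definition of this basis and textbook crystal theory. The tropical half reduces to two computations with $2\times2$ matrices. The algebraic half follows from a description of the basis by matrix coefficients at $v=\infty$, which is visibly invariant under both involutions.

## 1. The theorem

### Quantum groups

We follow [L93, L22]. Fix a simply laced root datum of finite type, with index set $I$, Cartan matrix $(a_{ij})$, weight lattice $X$ and dominant weights $X^+$. Write $\lambda_i$ for the value of the $i$-th simple coroot on $\lambda\in X$. Let $w_0$ be the longest element of the Weyl group and $\nu$ its length. Put $\lambda^!=-w_0\lambda$ and $s_{i^!}=w_0s_iw_0$.

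Let $\mathbf f$ be Lusztig's algebra over $\mathbf Q(v)$, with canonical basis $\mathbf B$. Let $*$ be its anti-involution fixing the generators, and let $|b|\in X$ be the weight of $b\in\mathbf B$. For $\lambda\in X^+$ let $\Lambda_\lambda$ be the simple module with highest weight vector $\eta_\lambda$. Put
$$b_\lambda=b^-\eta_\lambda,\qquad \mathbf B(\lambda)=\{b\in\mathbf B: b_\lambda\ne0\}.$$
The nonzero $b_\lambda$ form the canonical basis of $\Lambda_\lambda$.

Let $\dot U$ be the modified quantum group, with canonical basis $\dot{\mathbf B}$. The automorphism $\omega$ and the anti-automorphism $\sharp$ of $\dot U$ both interchange $E_i$ and $F_i$. They satisfy $\omega(1_\lambda)=1_{-\lambda}$ and $\sharp(1_\lambda)=1_\lambda$, and they commute. Let $\dot U[>\lambda]$ consist of the elements that kill $\Lambda_{\lambda'}$ unless $\lambda'>\lambda$ in the dominance order.

There is a unique linear isomorphism $\tau:\Lambda_\lambda\to\Lambda_{\lambda^!}$ that satisfies $\tau(ux)=\omega(u)\tau(x)$ and matches the canonical bases [L93, 21.1.2]. Define $\kappa:\mathbf B(\lambda)\to\mathbf B(\lambda^!)$ by $\tau(b_\lambda)=(\kappa b)_{\lambda^!}$.

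### The flag manifold over $\mathbf Z$

Let $K$ be the semifield $\mathbf R_{>0}$, or the semifield $\mathbf Z$ with sum $\min$ and product $+$. Let $\mathcal U_K$ be the set of symbols $A=i_1^{a_1}\cdots i_\nu^{a_\nu}$, where $(i_1,\dots,i_\nu)$ is a reduced word for $w_0$ and $a_k\in K$, modulo the moves
$$i^aj^b=j^bi^a\quad(a_{ij}=0),\qquad i^aj^bi^c=j^{bc/(a+c)}\,i^{a+c}\,j^{ab/(a+c)}\quad(a_{ij}=-1).$$
Each reduced word gives a bijection $K^\nu\to\mathcal U_K$ [L94, BFZ]. Using the operations of $K$, define:

- $\chi_i(A)=\sum_{k:\,i_k=i}a_k$;
- $\ell_i(A)=a_\nu$, computed in a word ending with $i$;
- $T_{i,c}$, for $c\in K$, which multiplies $a_1$ by $c$ in a word beginning with $i$;
- $S_p$, for $p\in K^I$, which multiplies each $a_k$ by $p_{i_k}$;
- $\iota$, which replaces each letter $i$ by $i^!$.

These do not depend on the word. For $\ell_i$ and $T_{i,c}$ this holds because two reduced words with the same last (or first) letter are joined by moves that leave that letter alone.

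Let $G$ be the split adjoint real group with this Cartan matrix. Fix a pinning $(H,B^\pm,x_i,y_i)$, and let $N^\pm$ be the unipotent radical of $B^\pm$. For $K=\mathbf R_{>0}$, the maps
$$A\mapsto A^+=x_{i_1}(a_1)\cdots x_{i_\nu}(a_\nu),\qquad A\mapsto A^-=y_{i_1}(a_1)\cdots y_{i_\nu}(a_\nu)$$
are well defined and injective [L94, §2]. Lusztig's involution $\phi$ of $\mathcal U_K$ is defined by
$$(A^+)^{-1}B^-A^+=(\phi(A)^-)^{-1}B^+\phi(A)^-.$$
It is given by subtraction-free formulas (see §4), so it is also defined for $K=\mathbf Z$.

The flag manifold $\mathcal B_{\mathbf Z}$ is the graph of $\phi$ on $\mathcal U_{\mathbf Z}$. We identify it with $\mathcal U_{\mathbf Z}$ by the first projection. Let $\mathcal U_{\mathbf N}$ be the subset where all $a_k\ge0$. For $\lambda\in X$ write $S_\lambda=S_{(\lambda_i)}$, and put
$$\mathcal B^+=\mathcal U_{\mathbf N},\qquad \mathcal B^-=\phi(\mathcal U_{\mathbf N}),\qquad \mathcal B(\lambda)=\mathcal B^+\cap S_\lambda\mathcal B^-,\qquad \psi_\lambda=\iota S_\lambda\phi,$$
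$$\Xi=\{(A_1,A_2,\lambda):\lambda\in X^+,\ A_1,A_2\in\mathcal B(\lambda)\}.$$
Finally, let $\mathbf u:\mathcal U_{\mathbf N}\to\mathbf B$ be the PBW parametrization, normalized as in (F2) below.

**Theorem 1** (Lusztig [L22, 5.11 and 5.12, with 2.5, 5.5 and 5.9]).

**(a)** The set $\mathcal B(\lambda)$ is nonempty if and only if $\lambda\in X^+$. In that case $\mathbf u$ maps it bijectively onto the finite set $\mathbf B(\lambda)$, and $\psi_\lambda$ is the bijection $\mathcal B(\lambda)\to\mathcal B(\lambda^!)$ corresponding to $\kappa$.

**(b)** For $\lambda\in X^+$ and $b,c\in\mathbf B(\lambda)$ there is a unique $\beta_\lambda(b,c)\in\dot{\mathbf B}$ congruent to $b^-1_\lambda c^{*+}$ modulo $\dot U[>\lambda]$. The map
$$\dot{\mathbf u}:\Xi\to\dot{\mathbf B},\qquad (A_1,A_2,\lambda)\mapsto\beta_\lambda(\mathbf uA_1,\mathbf uA_2),$$
is a bijection.

**(c)** We have
$$\omega\,\dot{\mathbf u}(A_1,A_2,\lambda)=\dot{\mathbf u}(\psi_\lambda A_1,\psi_\lambda A_2,\lambda^!),\qquad \sharp\,\dot{\mathbf u}(A_1,A_2,\lambda)=\dot{\mathbf u}(A_2,A_1,\lambda).$$
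In particular, $\omega$ and $\sharp$ preserve $\dot{\mathbf B}$.

**(d)** Suppose the root datum is simply connected. Then
$$(A_1,A_2,\lambda)\mapsto(A_1,A_2,S_{-\lambda}A_1,S_{-\lambda}A_2)$$
identifies $\Xi$ with the set of quadruples in $(\mathcal B^+)^2\times(\mathcal B^-)^2$ whose two pairs lie in the same diagonal $X$-orbit.

The statement corrects two small slips in the arXiv text of [L22].

- The factor $S_\lambda$ in $\psi_\lambda$ appears there in 5.5 but is omitted in 5.10. It is needed: in type $A_1$ we have $\mathcal B(\lambda)=\{0,\dots,\lambda_i\}$ and $\phi(a)=-a$.
- The normalizations of $\mathbf u$ in 5.2 and 5.4(a) there differ by $\iota$, as the equality $i^1j^0i^0=j^0i^0j^1$ in type $A_2$ shows. We follow 5.4(a), on which the definition of $\dot{\mathbf u}$ rests.

## 2. Previous work and what is new

The only complete proof of Theorem 1 that I know is the one in [L22].

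For (a), it first proves the formula for $\kappa$, which goes back to [L97, 4.9]. That argument uses the value of $\phi$ at the origin and a weight formula verified case by case [L22, 2.3]. The description of $\mathcal B(\lambda)$, conjectured in [L19, 8.2(b)], is then deduced as in [L21, no. 12]. Non-emptiness is treated separately.

Part (b) is obtained by quoting the cell filtration of [L93, Ch. 29] and the refined Peter–Weyl theorem [L95, 4.4].

For (c), the proof quotes the stability of $\pm\dot{\mathbf B}$ [L93, 26.3.2], which rests on the inner product on $\dot U$. It then determines the sign for $\omega$ [L22, 3.11–3.16] and quotes [L95, 4.14] for $\sharp$.

There are other approaches to parts of the theorem. Morier-Genoud [MG] computes $\kappa$ by geometric lifting. Berenstein–Kazhdan [BK] and Goncharov–Shen [GS] cut out highest weight crystals by tropicalizing a potential. Kashiwara [K94, 4.3.2] proves that $\omega\sharp$ preserves $\dot{\mathbf B}$, and Nakajima observed that this and [L95] give the same for $\omega$ (see [L22, 3.8]). Fang–He [FH] treat $\omega$ by interchanging tensor factors.

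**What is new is the proof.** It uses none of the results just listed, and it has two parts.

1. We reverse the order of the argument for (a). The identity $\chi_i(S_\lambda\phi A)=\lambda_i-\ell_i(A)$ gives the description of $\mathcal B(\lambda)$ and the non-emptiness criterion at once. The formula for $\kappa$ then needs no base point, weight formula or case analysis.
2. We show, directly from the definition of $\dot{\mathbf B}$, that suitable matrix coefficients are dual to $\dot{\mathbf B}$ at $v=\infty$ (Proposition 3). This gives (b) and both halves of (c). We need no theory of based modules or cells, no inner product on $\dot U$, and no sign computation.

Several ingredients are known. The identities in Lemma 2 are Lusztig's ([L22, 1.10] and [L21, 10(a)]; compare [GS, §5]), and we prove both by one Bruhat cell argument. Detecting $\mathcal U_{\mathbf N}$ by the $\chi_i$ is the idea of [BK, GS]. Characterizing $\kappa$ by reversal of arrows is standard; see [HK]. Proposition 3 is in substance dual to Kashiwara's description of the global basis of the quantum coordinate ring [K93, §7]. The contribution here is its short direct proof and its application.

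## 3. The standard facts used

Let $O\subset\mathbf Q(v)$ be the ring of functions regular at $v=\infty$. Write $f\equiv g$ if $f-g\in v^{-1}O$.

Call a weight basis of a finite-dimensional module *crystalline* if its $O$-span $L$ and its image in $L/v^{-1}L$ form a crystal basis. The crystal graph has arrows $x\xrightarrow{i}\tilde f_ix$. A *source* is a vertex with no incoming arrow. The string lengths satisfy $\varphi_i(x)-\varepsilon_i(x)=(\operatorname{wt}x)_i$. Twisting a module by $\omega$ reverses all arrows and keeps their colours. In particular, $\kappa$ reverses arrows.

**(F1) Highest weight crystals** [K91; L93, 14.4 and 20.1]. We have $\mathbf B^*=\mathbf B$ and
$$\mathbf B(\lambda)=\{b\in\mathbf B:\varepsilon_i(b^*)\le\lambda_i\text{ for all }i\}.$$
The canonical basis of $\Lambda_\lambda$ is crystalline. Its graph is the full subgraph of the crystal graph of $\mathbf B$ on $\mathbf B(\lambda)$, with the same functions $\varepsilon_i$. Every vertex is reached by a directed path from the source $1$.

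**(F2) PBW parametrization** [L90a, L90b]. The bijection $\mathbf u:\mathcal U_{\mathbf N}\to\mathbf B$ satisfies
$$\varepsilon_i(\mathbf u(A)^*)=\ell_i(A),\qquad \tilde f_i\,\mathbf u(A)=\mathbf u(T_{i^!,1}A).$$
The other common normalization is $\mathbf u\iota$, for which $i^!$ appears in the first formula instead.

**(F3) Tensor products and uniqueness of crystal bases** [K91, Theorems 1 and 3]. We use Lusztig's coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$
If $V$ has a crystalline basis, the pure tensors of basis vectors form a crystalline basis of $V\otimes\Lambda_\lambda$. Its sources are the $x\otimes\eta_\lambda$ with $\varepsilon_i(x)\le\lambda_i$ for all $i$.

Any module with a crystalline basis has an isomorphism onto $\bigoplus_x\Lambda_{\operatorname{wt}x}$, summed over the sources $x$, that identifies the $O$-spans of the bases. Modulo $v^{-1}$ it identifies the bases themselves, and sends each source to the highest weight vector of its summand.

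**(F4) The construction of $\dot{\mathbf B}$** [L93, 24.3.3 and 25.2.1]. The elements of $\dot{\mathbf B}$ are the $b\diamondsuit_\zeta b'\in\dot U1_\zeta$, for $b,b'\in\mathbf B$ and $\zeta\in X$. For $\mu,\mu+\zeta\in X^+$ put
$$M={}^\omega\Lambda_\mu\otimes\Lambda_{\mu+\zeta},\qquad e=\xi\otimes\eta.$$
Here ${}^\omega\Lambda_\mu$ is $\Lambda_\mu$ twisted by $\omega$, $\xi$ is its vector $\eta_\mu$, and $\eta=\eta_{\mu+\zeta}$. Let $L$ be the $O$-span of the pure tensors of basis vectors. If $b\in\mathbf B(\mu)$ and $b'\in\mathbf B(\mu+\zeta)$, then
$$(b\diamondsuit_\zeta b')\,e\in b^+\xi\otimes b'^-\eta+v^{-1}L.$$
Otherwise $(b\diamondsuit_\zeta b')\,e=0$.

The elements of $\dot{\mathbf B}$ are bar-invariant. They form a $\mathbf Z[v,v^{-1}]$-basis of the integral form of $\dot U$, which is generated by the $E_i^{(n)}1_\zeta$ and $F_i^{(n)}1_\zeta$.

## 4. The involution $\phi$: proof of (a) and (d)

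### Matched pairs

We first work over $\mathbf R_{>0}$. Call $x\in N^+$ and $y\in N^-$ *matched* if $x^{-1}B^-x=y^{-1}B^+y$, or equivalently if $x\in B^-\dot w_0y$. Each of $x,y$ determines the other. Thus $\phi(A)^-$ is the element matched with $A^+$.

For completeness we recall from [L97, 3.2] why $\phi$ exists. Put $w_k=s_{i_1}\cdots s_{i_k}$ for $k\ge1$. We claim that
$$B^-x_{i_1}(a_1)\cdots x_{i_k}(a_k)=B^-\dot w_k\,y_{i_k}(b_k)\cdots y_{i_1}(b_1),$$
with the $b$'s subtraction-free in the $a$'s. Argue by induction, starting from the empty product. Multiply on the right by the next factor $x_i(a)$ and move it to the left. It commutes with $y_j$ for $j\ne i$, and
$$y_i(b)x_i(a)=x_i(a/d)\,\alpha_i^\vee(d^{-1})\,y_i(b/d),\qquad d=1+ab.$$
Moving the torus factors to the left only rescales parameters by powers of $d$. Finally use $x_i(c)\in y_i(1/c)H\dot s_iy_i(1/c)$ and $\dot w_ky_i(1/c)\dot w_k^{-1}\in B^-$. This proves the claim, and $k=\nu$ gives $\phi$.

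Applying to a matched pair the automorphism $x_i\leftrightarrow y_i$, the diagram automorphism $i\mapsto i^!$, or conjugation by $H$, we get
$$\phi^2=1,\qquad \iota\phi=\phi\iota,\qquad \phi S_p=S_p^{-1}\phi.\tag{1}$$

If $x$ and $y$ are matched, then $x\in B^-\dot w_0B^-$ and $y\in B^+\dot w_0B^+$. A product of $k$ elements $x_j(\cdot)$ lies in a cell $B^-\dot wB^-$ with $w$ of length at most $k$, and similarly for the $y_j(\cdot)$ and $B^+$. Hence:

$(\dagger)$ *Neither member of a matched pair is a product of fewer than $\nu$ factors $x_j(\cdot)$, respectively $y_j(\cdot)$.*

**Lemma 2.** For $K=\mathbf R_{>0}$ we have

(i) $\chi_i(A)\,\ell_i(\phi A)=1$;

(ii) $\phi\,T_{i,c}=T_{i^!,1/c}\,\phi$.

*Proof.* (i) Put $\chi=\chi_i(A)$ and $b=\ell_i(\phi A)$. Then $\phi(A)^-=y'y_i(b)$, where $y'$ has $\nu-1$ factors, and
$$A^+y_i(-b)\in B^-\dot w_0y'.$$
Let $N_i\subset N^+$ be the unipotent radical of the parabolic subgroup generated by $B^+$ and $y_i(\mathbf R)$. It contains $x_j(\mathbf R)$ for $j\ne i$, so $A^+\in x_i(\chi)N_i$. Therefore
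$$A^+y_i(-b)\in x_i(\chi)y_i(-b)N_i.$$
In $SL_2$, the upper left entry of $x_i(\chi)y_i(-b)$ is $1-\chi b$. If this were nonzero, then $A^+y_i(-b)$ would lie in $B^-x$ for some $x\in N^+$. This $x$ would be matched with $y'$, contradicting $(\dagger)$.

(ii) Put $j=i^!$. Write $A^+=x_i(a)x'$ and $\phi(A)^-=y_j(b)y'$, where $x'$ and $y'$ have $\nu-1$ factors. We have $\dot w_0y_j(-t)\dot w_0^{-1}=x_i(\epsilon t)$ for a constant $\epsilon\neq0$. So for real $s,t$, the elements $x_i(s)x'$ and $y_j(t)y'$ are matched if and only if
$$x_i(s)\,h\,x_i(\epsilon t)\in B^-,\qquad\text{where } h=x'y'^{-1}\dot w_0^{-1}.$$
This holds for $(s,t)=(a,b)$. Hence $h$ lies in the parabolic subgroup generated by $B^-$ and $x_i(\mathbf R)$. Project this subgroup to $PGL_2(\mathbf R)$. The condition then says that an upper right matrix entry vanishes, so it has the form
$$k_0+k_1s+k_2t+k_3st=0$$
with real coefficients. By $(\dagger)$ there is no solution with $s=0$ or $t=0$, so $k_1=k_2=0$. The condition therefore depends only on $st$, and it holds for $(ac,b/c)$. ∎

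### Passing to $\mathbf Z$

The value over $\mathbf Z$ of a subtraction-free expression $f$ at $(n_1,n_2,\dots)$ is
$$\lim_{z\to0^+}\frac{\log f(z^{n_1},z^{n_2},\dots)}{\log z}.$$
So (1) and Lemma 2 also hold in the semifield $\mathbf Z$. From now on $K=\mathbf Z$, and we use ordinary integer notation.

**Proof of (a).** Now $\chi_i(A)=\min\{a_k:i_k=i\}$. Thus $A\in\mathcal U_{\mathbf N}$ if and only if $\chi_i(A)\ge0$ for all $i$. Lemma 2(i), applied to $\phi A$, gives
$$\chi_i(S_\lambda\phi A)=\lambda_i+\chi_i(\phi A)=\lambda_i-\ell_i(A).$$
By (1), $S_\lambda\phi$ is an involution. Hence
$$\mathcal B(\lambda)=\{A\in\mathcal U_{\mathbf N}:S_\lambda\phi A\in\mathcal U_{\mathbf N}\}=\{A\in\mathcal U_{\mathbf N}:\ell_i(A)\le\lambda_i\text{ for all }i\}.$$
This set is empty if some $\lambda_i<0$. Otherwise it equals $\mathbf u^{-1}\mathbf B(\lambda)$, by (F1) and (F2).

The first description shows that $S_\lambda\phi$ preserves $\mathcal B(\lambda)$. Since $\iota S_\lambda=S_{\lambda^!}\iota$, it also shows that $\iota\mathcal B(\lambda)=\mathcal B(\lambda^!)$. So $\psi_\lambda$ is a bijection $\mathcal B(\lambda)\to\mathcal B(\lambda^!)$.

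Clearly $S_\lambda$ commutes with $T_{i,1}$, and $\iota T_{i^!,1}=T_{i,1}\iota$. Lemma 2(ii) therefore gives
$$\psi_\lambda T_{i,1}=T_{i,1}^{-1}\psi_\lambda.$$
By (F1) and (F2), the map $\mathbf u\psi_\lambda\mathbf u^{-1}:\mathbf B(\lambda)\to\mathbf B(\lambda^!)$ reverses arrows and keeps their colours, as does $\kappa$. The two maps thus differ by an automorphism of the coloured graph $\mathbf B(\lambda)$. Such an automorphism fixes the unique source $1$, and hence every vertex $\tilde f_{j_1}\cdots\tilde f_{j_n}1$. So the two maps agree. ∎

**Proof of (d).** Here $\lambda$ is determined by the integers $\lambda_i=\chi_i(A_1)-\chi_i(S_{-\lambda}A_1)$, so the map is injective. Any quadruple in the target has the form $(A_1,A_2,S_{-\lambda}A_1,S_{-\lambda}A_2)$ with $\lambda\in X$ and $A_1,A_2\in\mathcal B(\lambda)$. By (a), $\lambda\in X^+$. ∎

## 5. Matrix coefficients: proof of (b) and (c)

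Let $\langle\,,\rangle$ be the Shapovalov form on $\Lambda_\lambda$, the unique bilinear form with
$$\langle ux,y\rangle=\langle x,\sharp(u)y\rangle,\qquad\langle\eta_\lambda,\eta_\lambda\rangle=1.$$
It is symmetric and nondegenerate, and distinct weight spaces are orthogonal. Let $(b^\lambda)_{b\in\mathbf B(\lambda)}$ be the basis dual to $(b_\lambda)$. Put
$$\mathcal T=\{(\lambda,b,c):\lambda\in X^+,\ b,c\in\mathbf B(\lambda)\},\qquad m_{(\lambda,b,c)}(u)=\langle b^\lambda,u\,c^\lambda\rangle\quad(u\in\dot U).$$
Thus $m_{(\lambda,b,c)}(u)$ is the coefficient of $b_\lambda$ in $u\,c^\lambda$.

**Proposition 3.** There is a bijection $t\mapsto\beta_t$ from $\mathcal T$ onto $\dot{\mathbf B}$ such that
$$m_s(\beta_t)\equiv\delta_{st}\qquad\text{for all }s,t\in\mathcal T.$$
Moreover, every finite subset of $\mathcal T$ lies in a finite set $F\subset\mathcal T$ such that $m_s(\beta_r)=0$ whenever $s\in F$ and $r\notin F$.

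*Proof.* For $\zeta\in X$ let $\mathcal T_\zeta$ be the set of $(\lambda,b,c)\in\mathcal T$ with $\lambda-|c|=\zeta$. If $s\in\mathcal T_\zeta$, then $m_s$ vanishes on $\dot U1_{\zeta'}$ for $\zeta'\ne\zeta$. So we may treat each $\zeta$ separately.

Take $\mu$, $M$ and $e$ as in (F4). We will decompose $M$ into simple modules so that the components of $e$ are dual basis vectors $c^\lambda$.

*Step 1: the sources of $M$.* By (F3), every source has the form $c^{*+}\xi\otimes\eta=c^{*+}e$ with $c^*\in\mathbf B(\mu)$. This vector has weight $\lambda=\zeta+|c|$. Since twisting reverses arrows,
$$\varepsilon_i(c^{*+}\xi)=\varphi_i(c^{*-}\eta_\mu)=\varepsilon_i(c^*)+(\mu-|c|)_i.$$
The condition $\varepsilon_i(c^{*+}\xi)\le(\mu+\zeta)_i$ for a source therefore reads $\varepsilon_i(c^*)\le\lambda_i$. By (F1), it holds for all $i$ exactly when $\lambda\in X^+$ and $c\in\mathbf B(\lambda)$.

For $\lambda\in X^+$ put
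$$C_\lambda=\{c\in\mathbf B(\lambda):|c|=\lambda-\zeta,\ c^*\in\mathbf B(\mu)\}.$$
Then (F3) gives an isomorphism
$$\pi=(\pi_{\lambda,c}):M\longrightarrow\bigoplus_{\lambda\in X^+}\ \bigoplus_{c\in C_\lambda}\Lambda_\lambda$$
that matches the lattices. Modulo $v^{-1}$ it matches the bases, and sends $c^{*+}e$ to $\eta_\lambda$ in the summand $(\lambda,c)$.

*Step 2: the components of $e$.* Let $c\in C_\lambda$. The vector $\pi_{\lambda,c}(e)$ has weight $\zeta$. For $d\in\mathbf B(\lambda)$ with $|d|=\lambda-\zeta$, its coefficient on $d^\lambda$ is
$$g_{cd}=\langle d^-\eta_\lambda,\pi_{\lambda,c}(e)\rangle=\langle\eta_\lambda,\pi_{\lambda,c}(d^{*+}e)\rangle.$$
If $d\notin C_\lambda$, then $d^{*+}e=0$ and so $g_{cd}=0$. If $d\in C_\lambda$, then $g_{cd}\equiv\delta_{cd}$ by Step 1.

So the matrix $(g_{cd})_{c,d\in C_\lambda}$ is invertible over $O$. Its inverse defines a module automorphism of $\bigoplus_{c\in C_\lambda}\Lambda_\lambda$ that preserves the lattice and is the identity modulo $v^{-1}$. After composing $\pi$ with these automorphisms, we have
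$$\pi_{\lambda,c}(e)=c^\lambda\qquad\text{for all }\lambda\text{ and all }c\in C_\lambda.$$

*Step 3: conclusion.* Now $\pi_{\lambda,c}(ue)=u\,c^\lambda$ for $u\in\dot U$. So the coordinates of $\pi(ue)$ in the canonical basis of the direct sum are the $m_s(u)$, with $s$ in the finite set
$$F=\{(\lambda,b,c)\in\mathcal T_\zeta:c^*\in\mathbf B(\mu)\}.$$
Let
$$F'=\{b\diamondsuit_\zeta b':b\in\mathbf B(\mu),\ b'\in\mathbf B(\mu+\zeta)\}.$$
By (F4), the vectors $\beta e$ with $\beta\in F'$ reduce bijectively to the crystal basis of $M$, and all other $\beta\in\dot{\mathbf B}$ kill $e$. Hence the matrix $(m_s(\beta))_{s\in F,\,\beta\in F'}$ is congruent to a permutation matrix, and $m_s(\beta)=0$ for $s\in F$ and $\beta\notin F'$.

By (F1), any finite subsets of $\mathcal T_\zeta$ and $\dot{\mathbf B}\cap\dot U1_\zeta$ lie in $F$ and $F'$ once all $\mu_i$ are large. So the whole matrix $(m_s(\beta))$ is congruent to a permutation matrix. The resulting bijection matches each $F$ with its $F'$. This proves both assertions; for the second, take a union of sets $F$ over finitely many $\zeta$. ∎

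Let $\dot U^\circ$ be the group of bar-invariant elements of the integral form. It is stable under $\omega$ and $\sharp$, as one sees on generators. By (F4), it consists of the finite sums $\sum a_r\beta_r$ with bar-invariant $a_r\in\mathbf Z[v,v^{-1}]$.

**Lemma 4.** Let $J\subset\mathcal T$ and $z=\sum_{r\in J}a_r\beta_r\in\dot U^\circ$. If $m_s(z)\equiv0$ for all $s\in J$, then $z=0$. In particular, $\beta_t$ is the only element $u\in\dot U^\circ$ with $m_s(u)\equiv\delta_{st}$ for all $s\in\mathcal T$.

*Proof.* Suppose $z\ne0$, and choose a nonzero $a_s$ of maximal degree $n$. Bar-invariance gives $n\ge0$, so $v^{-n}m_s(z)\equiv0$. But by Proposition 3, $v^{-n}m_s(z)$ is congruent to the leading coefficient of $a_s$, which is nonzero. ∎

### The two symmetries

The map $\tau$ is an isometry. Indeed, since $\omega$ and $\sharp$ commute, $\langle\tau x,\tau y\rangle$ is a scalar multiple of $\langle x,y\rangle$. The scalar is $\langle\tau\eta_\lambda,\tau\eta_\lambda\rangle$. The lowest canonical basis vector $\tau\eta_\lambda$ is obtained from $\eta_{\lambda^!}$ by steps $x\mapsto F_i^{(n)}x$, where $E_ix=0$ and $n=(\operatorname{wt}x)_i$ [L93, 28.1]. Each step preserves $\langle x,x\rangle$, because $E_i^{(n)}F_i^{(n)}x=x$. So the scalar is $1$.

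It follows that $\tau(b^\lambda)=(\kappa b)^{\lambda^!}$. The definition of $m$ now gives
$$m_{(\lambda^!,\kappa b,\kappa c)}(\omega u)=m_{(\lambda,b,c)}(u)=m_{(\lambda,c,b)}(\sharp u).$$
By the uniqueness in Lemma 4,
$$\omega(\beta_{(\lambda,b,c)})=\beta_{(\lambda^!,\kappa b,\kappa c)},\qquad\sharp(\beta_{(\lambda,b,c)})=\beta_{(\lambda,c,b)}.\tag{2}$$

### Identification with Lusztig's labelling

It remains to check that $\beta_{(\lambda,b,c)}$ is the element $\beta_\lambda(b,c)$ of the theorem. For $s,t\in\mathcal T$, write $s>t$ if the first entry of $s$ is strictly greater than that of $t$ in the dominance order.

For $t=(\lambda,b,c)$ put $u_t=b^-1_\lambda c^{*+}\in\dot U^\circ$. This element kills $\Lambda_{\lambda'}$ unless $\lambda'\ge\lambda$. On $\Lambda_\lambda$ it acts by $x\mapsto\langle c_\lambda,x\rangle\,b_\lambda$. Therefore
$$m_s(u_t)=\delta_{st}\qquad\text{whenever }s\not>t.\tag{3}$$
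If $\beta\in\dot{\mathbf B}$ is congruent to $u_t$ modulo $\dot U[>\lambda]$, then $m_t(\beta)=1$, so $\beta=\beta_t$. This proves the uniqueness in (b).

For existence we must show that $u_t-\beta_t\in\dot U[>\lambda]$. By (3), this amounts to
$$m_s(\beta_t)=\delta_{st}\qquad\text{whenever }s\not>t.\tag{4}$$
It suffices to prove (4) for $s,t$ in a finite set $F$ as in Proposition 3. We use descending induction on $t\in F$. Write $u_t-\beta_t=\sum_ra_r\beta_r$, and put
$$J=\{r\in F:r\not>t\},\qquad z=\sum_{r\in J}a_r\beta_r\in\dot U^\circ.$$

Let $s\in J$ and $r\notin J$. We claim that $m_s(\beta_r)=0$. If $r\notin F$, this is the defining property of $F$. If $r\in F$, then $r>t$, so $s\ne r$ and $s\not>r$, and the induction hypothesis applies. Consequently
$$m_s(z)=m_s(u_t-\beta_t)=\delta_{st}-m_s(\beta_t)\equiv0\qquad(s\in J).$$
Lemma 4 gives $z=0$, and the same display then gives (4).

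Thus $\beta_\lambda(b,c)$ exists and equals $\beta_{(\lambda,b,c)}$. By (a), the map $(A_1,A_2,\lambda)\mapsto(\lambda,\mathbf uA_1,\mathbf uA_2)$ is a bijection $\Xi\to\mathcal T$ that carries $\psi_\lambda$ to $\kappa$. So Proposition 3 gives (b), and (2) gives (c). This completes the proof of Theorem 1. ∎
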